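# Popular Edges by Rounding a Witness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=(A\cup B,E)$ be a bipartite graph with strict preference lists. Cseh and Kavitha proved that every edge of a popular matching in $G$ lies in a stable matching or in a dominant matching. We give a short proof in which one argument covers both alternatives. We round down a dual certificate of the popular matching, truncate the preference lists at the rounded values, and take an arbitrary stable matching of what remains. The only results used without proof are the theorems of Egerváry and of Gale and Shapley.

## 1 Introduction

Consider a bipartite graph $G=(A\cup B,E)$ in which each vertex ranks its neighbors in a strict order, and let $V=A\cup B$. We write $M(u)$ for the partner of $u$ in a matching $M$. If $u$ is unmatched, then $M(u)=u$, which $u$ ranks below all its neighbors. For matchings $N$ and $M$, let $\Delta(N,M)$ be the number of vertices $u$ that prefer $N(u)$ to $M(u)$, minus the number with the opposite preference.

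**Definition 1.** A matching $M$ is *popular* if $\Delta(N,M)\le 0$ for every matching $N$. It is *dominant* if, in addition, $\Delta(N,M)<0$ whenever $|N|>|M|$.

An edge outside $M$ *blocks* $M$ if both its endpoints prefer it to their assignments in $M$. A matching with no blocking edge is *stable*. Stable matchings are popular [7], but they need not cover all the edges that occur in popular matchings. An example from [3] is the path $b_2,a_1,b_1,a_2$, where $a_1$ and $b_1$ rank each other first. Its only stable matching is $\{(a_1,b_1)\}$, and its other two edges form a dominant matching. Cseh and Kavitha showed that these two kinds of matchings always suffice.

**Theorem 1 ([3]).** *Every edge $e^*$ that belongs to a popular matching in $G$ belongs to a stable matching in $G$ or to a dominant matching in $G$.*

**Our contribution.** We give a simpler proof of Theorem 1. It has three steps.

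1. A popular matching has a dual certificate, or *witness*, $\alpha\in\{0,\pm1\}^V$ (Lemma 1).
2. For $X=\{0\}$ and $X=\{\pm1\}$ we define an instance $G_X$. The first is $G$ itself, and stable matchings of the second give dominant matchings of $G$ (Lemma 2).
3. For either $X$, some stable matching of $G_X$ retains all edges of the popular matching whose witness values lie in $X$ (Lemma 3).

The first two steps are known, and we include their short proofs. What is new is the proof of the third step, which takes the place of the main part of the earlier arguments.

**Related results.** Popularity goes back to Gärdenfors [7], and the first algorithms that compute dominant matchings are in [8, 10]. The original proof of Theorem 1 [3] splits a popular matching into two parts by means of the alternating path characterization of [8]. It then transforms one part or the other, running the Gale–Shapley algorithm from a suitable nonempty matching. Each of the two transformations needs its own invariants and its own case analysis of the edges between the parts.

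The closest later work that we know of is by Cseh, Faenza, Kavitha, and Powers [2]. They read the split off a witness, as we do. They retain the transformation from [3] for reaching a dominant matching, and use a different argument for reaching a stable one. Our proof replaces both transformations by a single deletion rule, whose correctness follows from the witness inequality on one edge. It needs no alternating paths, no analysis of a run of an algorithm, and no separate treatment of the edges between the parts.

Witnesses are due to Kavitha, Mestre, and Nasre [12], and their $\{0,\pm1\}$ form is due to Kavitha [11]. The instance $G_{\{\pm1\}}$ is the bidirected graph of Faenza, Kavitha, Powers, and Zhang [5], which simplifies a construction in [3]. Our proof of Lemma 2 is a condensed version of their certificate argument. Truncating a list at an edge that is the top choice of its other endpoint is a familiar device, used for instance in the first phase of Irving's algorithm [9]. Chatterjee and Nimbhorkar [1] study popular edges in the presence of critical vertices.

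**Organization of the paper.** Section 2 derives the witness, and Section 3 describes the instances $G_X$. Section 4 contains the rounding argument and the proof of Theorem 1.

## 2 A witness for popular matchings

We use the following classical result.

**Theorem 2 (Egerváry [4]; see [13, Theorem 17.1]).** *In a bipartite graph with nonnegative integer edge weights $c$, the maximum weight of a matching equals the minimum of $\sum_u y_u$ over all nonnegative integer vectors $y$ that satisfy $y_u+y_v\ge c(u,v)$ on every edge.*

Let $M$ be any matching. For $v$ a neighbor of $u$, or $v=u$, define

$$
\mathsf{vote}_u(v,M)=\begin{cases}1&\text{if $u$ prefers $v$ to $M(u)$,}\\ 0&\text{if $v=M(u)$,}\\ -1&\text{if $u$ prefers $M(u)$ to $v$.}\end{cases}
$$

Let $m_u=1$ if $u$ is matched in $M$, and $m_u=0$ otherwise. For each edge $(u,v)$, put

$$
\mathsf{wt}_M(u,v)=\mathsf{vote}_u(v,M)+\mathsf{vote}_v(u,M),\qquad c_M(u,v)=\mathsf{wt}_M(u,v)+m_u+m_v .
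$$

The weights $c_M$ are nonnegative integers. A vertex $u$ that is unmatched in a matching $N$ has $\mathsf{vote}_u(N(u),M)+m_u=0$. Hence

$$
c_M(N)=\sum_{u\in V}\big(\mathsf{vote}_u(N(u),M)+m_u\big)=\Delta(N,M)+2|M|. \tag{1}
$$

**Lemma 1 ([11, 12]).** *Every popular matching $M$ has a* witness*, that is, a vector $\alpha\in\{0,\pm1\}^V$ such that*

- *(W1) $\alpha_u+\alpha_v=0$ for all $(u,v)\in M$, and $\alpha_u=0$ for all $u$ unmatched in $M$;*
- *(W2) $\mathsf{wt}_M(u,v)\le\alpha_u+\alpha_v$ for all $(u,v)\in E$.*

*Proof.* By (1), the maximum $c_M$-weight of a matching is $2|M|$. Take a vector $y$ from Theorem 2 with $\sum_u y_u=2|M|$. Every edge of $M$ has weight 2, so $y_u+y_v=2$ on every edge of $M$, and $y_u=0$ at every unmatched vertex. Now set $\alpha_u=y_u-m_u$. ∎

## 3 Dominant matchings from stable matchings

We will work in multigraphs in which each vertex strictly ranks its incident *edges*. Blocking edges and stability are defined as before.

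**Theorem 3 (Gale and Shapley [6]).** *Every bipartite multigraph with strict preferences has a stable matching.*

The usual proof applies unchanged to parallel edges, with proposals made along edges.

Let $X$ be either $\{0\}$ or $\{\pm1\}$. The multigraph $G_X$ has vertex set $V$. For every edge $(a,b)\in E$ and every $x\in X$, it has one copy of $(a,b)$, which gives the *share* $x$ to $a$ and the share $-x$ to $b$. Preferences in $G_X$ are as follows.

- A vertex prefers an edge that gives it a larger share.
- Among edges that give it the same share, it follows its preference list in $G$.

Thus $G_{\{0\}}$ is $G$. In the path from Section 1, the vertex $a_1$ ranks its four edges in $G_{\{\pm1\}}$, written as (share, neighbor), in the order $(1,b_1),(1,b_2),(-1,b_1),(-1,b_2)$. A matching in $G_X$ *projects* to a matching in $G$ by forgetting the shares.

**Lemma 2 ([3, 5]).** *The projection $D$ of a stable matching $S$ in $G_{\{\pm1\}}$ is dominant in $G$.*

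*Proof.* Let $\beta_u$ be the share that $u$ gets in $S$, with $\beta_u=-1$ if $u$ is unmatched. We first show that $\mathsf{wt}_D(u,v)\le\beta_u+\beta_v$ for every edge $(u,v)$. This is clear if $(u,v)\in D$ or $\beta_u=\beta_v=1$. So assume that $(u,v)\notin D$ and, by symmetry, that $\beta_v=-1$. Let $e$ be the copy of $(u,v)$ that gives $1$ to $u$ and $-1$ to $v$. It does not block $S$.

- If $\beta_u=1$, then $e$ gives both endpoints their $\beta$-values. The two votes therefore cannot both be $1$, so $\mathsf{wt}_D(u,v)\le0$.
- If $\beta_u=-1$, then $u$ prefers $e$ to its assignment. Hence $v$ does not, and $\mathsf{vote}_v(u,D)=-1$. Exchanging the roles of $u$ and $v$ gives $\mathsf{wt}_D(u,v)=-2$.

Now define $m_u$ with respect to $D$. The numbers $\beta_u+m_u$ equal $-1$ on the vertices unmatched in $D$. On the other vertices they are nonnegative and sum to $2|D|$. So if $N$ is any matching, and $k$ vertices are matched in $N$ but not in $D$, then

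$$
c_D(N)\le\sum_{u\text{ matched in }N}(\beta_u+m_u)\le 2|D|-k .
$$

By (1), $\Delta(N,D)\le-k\le 0$. Since $k>0$ whenever $|N|>|D|$, the matching $D$ is dominant. ∎

## 4 The popular edge problem

The next lemma treats both alternatives of Theorem 1 at once.

**Lemma 3.** *Let $M$ be a popular matching with witness $\alpha$, and let $X$ be $\{0\}$ or $\{\pm1\}$. Then $G_X$ has a stable matching that contains a copy of every edge $(u,v)\in M$ with $\alpha_u\in X$.*

*Proof.* Suppose that $u$ is matched in $M$ and that $X$ has an element that is at most $\alpha_u$. Let $t_u$ be the largest such element, and note that

$$\alpha_u-1\le t_u\le\alpha_u .$$

The copy of $(u,M(u))$ that gives $u$ the share $t_u$ is the *fallback* of $u$, denoted by $f_u$. The remaining vertices have no fallback. Obtain $H$ from $G_X$ by the following rule.

- Delete every edge that one of its endpoints ranks below its own fallback.

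**Claim 1.** *If $u$ has a fallback, then $f_u$ belongs to $H$ and is the top choice of $M(u)$ in $H$.*

We prove the claim below. Let $S$ be any stable matching in $H$, which exists by Theorem 3. Every vertex $u$ with a fallback is matched in $S$, since otherwise $f_u$ would block $S$ in $H$ by Claim 1. The edge of $S$ at $u$ was not deleted, so $u$ likes it at least as much as $f_u$. Hence no deleted edge blocks $S$, and $S$ is stable in $G_X$.

Finally, let $(u,v)\in M$ with $\alpha_u\in X$. Then $\alpha_v=-\alpha_u\in X$ as well, so $t_u=\alpha_u$, $t_v=\alpha_v$, and $f_u=f_v$. By Claim 1, this edge is the top choice of both its endpoints in $H$. It therefore belongs to $S$. ∎

**Proof of Claim 1.** Let $v=M(u)$. The edge $f_u$ gives $v$ the share $s=-t_u$, and $s\ge-\alpha_u=\alpha_v$ by (W1). If $v$ has a fallback, then it is a copy of the same edge that gives $v$ a share of at most $\alpha_v$. So $v$ does not rank $f_u$ below its fallback, and $f_u$ belongs to $H$.

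Let $e$ be an edge of $G_X$ that $v$ prefers to $f_u$. Say that $e$ joins $v$ to $w$ and gives the share $x$ to $v$ and $-x$ to $w$. We show that $w$ has a fallback and ranks $e$ below it, so that $e$ is deleted.

If $w=u$, then $x>s$, so $e$ gives $u$ less than $f_u$ does, and we are done. Assume that $w\neq u$. Either $x\ge s+2$, or $x=s$ and $v$ prefers $w$ to $u$. In both cases

$$
\mathsf{vote}_v(w,M)+x\ \ge\ s+1\ \ge\ \alpha_v+1 .
$$

Subtracting this from (W2) for the edge $(v,w)$ gives

$$
\mathsf{vote}_w(v,M)-x\ \le\ \alpha_w-1. \tag{2}
$$

If $w$ were unmatched in $M$, the left side of (2) would be $1-x\ge0$ and the right side would be $-1$. So $w$ is matched. By (2) we also have $-x\le\alpha_w$. Since $-x\in X$, the vertex $w$ has a fallback and $-x\le t_w$.

If $-x<t_w$, then $e$ gives $w$ less than $f_w$ does. If $-x=t_w$, then (2) and $t_w\ge\alpha_w-1$ give $\mathsf{vote}_w(v,M)\le0$. As $v\ne M(w)$, this means that $w$ prefers $M(w)$ to $v$. Either way, $w$ ranks $e$ below $f_w$. ∎

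**Proof of Theorem 1.** Let $e^*=(u,v)$ belong to a popular matching $M$, and let $\alpha$ be a witness of $M$ (Lemma 1). If $\alpha_u=0$, then Lemma 3 with $X=\{0\}$ gives a stable matching in $G$ that contains $e^*$. If $\alpha_u=\pm1$, then Lemma 3 with $X=\{\pm1\}$ gives a stable matching in $G_{\{\pm1\}}$ that contains a copy of $e^*$. Its projection contains $e^*$ and is dominant by Lemma 2. ∎

**Conclusions.** The two matchings constructed above do not depend on $e^*$. So, as in [3], every popular matching is contained in the union of one stable and one dominant matching. Two further consequences from [3] follow directly.

First, an edge lies in a popular matching if and only if it lies in a stable matching of $G$ or one of its two copies lies in a stable matching of $G_{\{\pm1\}}$. This is the criterion behind the linear time algorithm of [3]. We obtain it without having to show that every dominant matching is the projection of a stable one.

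Second, if an edge $(u,v)$ blocks a popular matching $M$, then (W2) forces $\alpha_u=\alpha_v=1$. Both $u$ and $v$ then keep their partners in the dominant matching given by Lemmas 2 and 3. Hence an instance with an unstable popular matching also has an unstable dominant matching.
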